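\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Aut}{Aut}

\title{Trail decompositions of near-regular tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouchet and L\'opez Bracho proved in 1982 that a complete graph of even order $n$ decomposes into trails of any prescribed lengths, provided that there are at least $n/2$ lengths and they have the right sum. Beshirov, Damnjanovi\'c, Ran\dj elovi\'c, Shaw, and Tang recently found near-regular tournaments for which the analogous statement fails, and asked how common such tournaments are. We determine exactly which sequences of lengths occur in each sufficiently large near-regular tournament. The answer depends only on the size of a largest matching directed from the vertices of high outdegree to those of low outdegree. We deduce that, up to isomorphism, the proportion of exceptions is asymptotic to $Cn^{21/2}32^{-n}$ for an explicit constant $C$. We also solve the same decomposition problem for all large graphs of minimum degree at least $(1/2+o(1))n$.
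\end{abstract}

\section{Introduction}\label{sec:intro}

A classical problem in the theory of graph decompositions is to divide the edges of a graph into pieces of a given kind whose sizes are specified in advance. A \emph{trail} is a walk that repeats no edge, and its \emph{length} is its number of edges. A \emph{length sequence} for a graph $G$ is a sequence $a_1,\dots,a_t$ of positive integers with sum $e(G)$. It is \emph{realisable} if $G$ decomposes into trails of lengths $a_1,\dots,a_t$. If $G$ has $2k$ vertices of odd degree, then each of them must be an end of a trail, so we need $t\ge k$. A connected graph is \emph{universally decomposable} if every length sequence with $t\ge k$ is realisable.

In 1982, Bouchet and L\'opez Bracho~\cite{BL} showed that complete graphs are universally decomposable. The corresponding problem for closed trails was solved by Balister for complete graphs~\cite{Bal1}, large graphs that are nearly complete~\cite{Bal2}, and complete digraphs~\cite{Bal3}. Cichacz and G\"orlich~\cite{CG} studied open trails in complete and complete bipartite digraphs, and Bryant~\cite{Bryant} settled the problem for paths in complete graphs.

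This paper concerns tournaments, in which all trails are required to be directed. A regular tournament has an Euler tour, which can be cut wherever we please, so it is universally decomposable. The problem becomes interesting for even order $n=2k$. Here a decomposition into $k$ trails is possible only if the tournament is \emph{near-regular}, meaning that its vertices split into a set $V^+$ of $k$ vertices of outdegree $k$ and a set $V^-$ of $k$ vertices of outdegree $k-1$.

Beshirov, Damnjanovi\'c, Ran\dj elovi\'c, Shaw, and Tang~\cite{BDRST} constructed a universally decomposable tournament of every order and verified, partly by computer, that all near-regular tournaments of order at most $10$ have this property. For every even $n\ge16$, however, they found one that does not. Their example has five vertices of $V^+$ with only three outneighbours in $V^-$ between them, which rules out the sequence consisting of $k-1$ ones and one large term. They asked about the proportion $\rho(n)$ of universally decomposable tournaments among the near-regular tournaments of order $n$, counted up to isomorphism, and suggested that the exceptions might be rare~\cite[Section 5]{BDRST}.

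Our main result describes all realisable sequences in every large near-regular tournament $T$. Let $\nu(T)$ be the maximum number of vertex-disjoint edges directed from $V^+$ to $V^-$.

\begin{theorem}\label{thm:main}
Let $T$ be a near-regular tournament of sufficiently large even order $n$. A length sequence for $T$ with $q$ terms equal to $1$ and $p$ terms greater than $1$ is realisable if and only if
\[2p+q+\min\{q,\nu(T)\}\ge n.\]
In particular, $T$ is universally decomposable if and only if $\nu(T)\ge n/2-1$.
\end{theorem}

Thus a shortage of disjoint edges from $V^+$ to $V^-$, as in the example of \cite{BDRST}, is the only obstruction, and realisability can be decided by computing one bipartite matching. We always have $\nu(T)\ge n/3$ (see Fact~\ref{fact:barrier}), so every length sequence with at least $n/2$ terms and at most $n/3$ ones is realisable. Theorem~\ref{thm:main} also leads to a sharp answer to the question about $\rho(n)$.

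\begin{theorem}\label{thm:count}
As $n\to\infty$ through even values, $\rho(n)\to1$. More precisely,
\[1-\rho(n)=(1+o(1))\,\frac{4(2\pi)^{5/2}}{3e^{15}}\cdot\frac{n^{21/2}}{32^{n}}.\]
\end{theorem}

The proof shows that almost every exception contains the five-vertex configuration of \cite{BDRST} or its reverse.

Our last result extends the theorem of Bouchet and L\'opez Bracho, for large $n$, to graphs satisfying a Dirac-type condition. For a graph $G$, let $\nu(G)$ be the size of a largest matching among the vertices of odd degree.

\begin{theorem}\label{thm:graphs}
For every $\eps>0$ and sufficiently large $n$, the following holds. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1/2+\eps)n$ and with $2k$ vertices of odd degree. A length sequence for $G$ with $q$ terms equal to $1$ and $p$ terms greater than $1$ is realisable if and only if $2p+q+\min\{q,\nu(G)\}\ge2k$.
\end{theorem}

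The constant $1/2$ cannot be lowered. In $K_{2k,2k+1}$ the vertices of odd degree form one vertex class, so in a decomposition into $k$ trails every trail has even length.

\paragraph{Proof Outline.} By merging terms, we may assume that there are exactly $k$ trails to find. Those of lengths one and two are exceptional and are constructed first, from a maximum matching. This is the only step in which $\nu$ plays a role. What remains has many paths of length three between any two vertices, and we show that this property alone suffices for all lengths greater than two.

For this we use the absorbing method, in the spirit of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. We set aside a sparse reservoir of closed trails of lengths $6$ and $7$, each meeting a small set of \emph{hubs}, and cut an Euler tour of the rest into segments of nearly the required lengths. The reservoir joins these segments to the vertices of odd degree and corrects their lengths. Each of its members is either used up completely or left untouched. The untouched members can then be distributed among a few long trails, which have been routed through every hub in advance. Theorem~\ref{thm:count} follows by combining Theorem~\ref{thm:main} with the asymptotic enumeration of tournaments by their scores~\cite{McKay,MW}.

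\paragraph{Organization.} Section~\ref{sec:prelim} contains notation and the reduction to $k$ trails. In Section~\ref{sec:long} we deal with trails of length at least three. Theorem~\ref{thm:graphs} follows quickly in Section~\ref{sec:undirected}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:oriented}. We prove Theorem~\ref{thm:count} in Section~\ref{sec:count} and end with some open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{Graphs and digraphs.} Graphs are simple. Digraphs have no loops and at most one edge in each direction between two vertices. In a digraph, $xy$ is the edge from $x$ to $y$, all paths, cycles and trails are directed, and the \emph{degree} of $v$ is $d^+(v)+d^-(v)$. We write $\Delta(G)$ for the maximum degree. In a graph, an outneighbour is just a neighbour.

If a closed trail is edge-disjoint from a trail $P$ and shares a vertex with it, then we can \emph{insert} it into $P$ at that vertex. The result is a trail with the same ends as $P$.

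\paragraph{Terminals.} We treat graphs and digraphs together where possible. We say that $G$ is \emph{nearly balanced} if it is a graph, or if it is a digraph with $|d^+(v)-d^-(v)|\le1$ for every $v$. Its vertices of odd degree are its \emph{terminals}, and their number is denoted by $2k(G)$. In a digraph, the terminals split into a set $V^+$ on which $d^+>d^-$ and a set $V^-$ on which $d^+<d^-$, each of size $k(G)$.

A \emph{terminal edge} is an edge between two terminals in a graph, or an edge from $V^+$ to $V^-$ in a digraph. Thus $\nu(G)$ is the size of a largest matching of terminal edges. If $G$ is nearly balanced and connected and $k(G)=0$, then $G$ has an Euler tour.

\paragraph{Asymptotic notation.} We write $1/n\ll c$ to mean that $n$ is sufficiently large in terms of $c>0$. Implicit constants may depend on $c$ or $\eps$, and $f\sim g$ means $f=(1+o(1))g$.

\subsection{The counting condition}

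For a length sequence with $q$ ones and $p$ other terms, the condition in Theorems~\ref{thm:main} and~\ref{thm:graphs} reads
\begin{equation}\label{eq:cond}
2p+q+\min\{q,\nu(G)\}\ge2k(G).
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $G$ be nearly balanced, let $k=k(G)$, and consider a length sequence for $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the sequence is realisable, then \eqref{eq:cond} holds.
\item If \eqref{eq:cond} holds and $k\ge1$, then the terms can be partitioned into $k$ nonempty groups, at most $\nu(G)$ of which have sum $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assign to each terminal a trail having it as an end. In a digraph, choose a trail starting there if the terminal lies in $V^+$, and a trail finishing there if it lies in $V^-$. Each trail is assigned at most twice. The trails of length one that are assigned twice form a matching of terminal edges, so there are at most $\min\{q,\nu(G)\}$ of them. This gives \eqref{eq:cond}.

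For (ii), if $p\ge k$ we can put a term greater than $1$ into every group. So suppose that $p<k$, and let $j=\max\{0,2(k-p)-q\}$. By \eqref{eq:cond} we have $j\le\nu(G)$ and $p+q\ge k$, and the latter gives $j\le k-p$. Form $p$ groups each containing one term greater than $1$, then $j$ groups each containing a single $1$, and finally $k-p-j$ groups each containing two ones. This takes $2(k-p)-j\le q$ ones. If any are left over, add them to an arbitrary group.
\end{proof}

Since a trail can be cut into consecutive pieces, the original sequence is realisable whenever the sequence of group sums is.

\section{Trails of length at least three}\label{sec:long}

In this section we show that all lengths greater than two can be prescribed freely in any host with the following property.

\begin{defn}[bridged]
A \emph{bridge} from $x$ to $y$ is an ordered pair $(w,w')$ of distinct vertices outside $\{x,y\}$ such that $xw$, $ww'$ and $w'y$ are edges. An $n$-vertex graph or digraph is \emph{$c$-bridged} if there are at least $cn^2$ bridges from $x$ to $y$ for all vertices $x,y$, not necessarily distinct.
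\end{defn}

In a $c$-bridged $G$, every vertex has at least $cn$ outneighbours, and so $e(G)\ge cn^2/2$. Considering the three edges of a bridge in turn gives the following.

\begin{fact}\label{fact:robust}
Deleting the edges of a subgraph $F$ destroys at most $3n\Delta(F)$ bridges from $x$ to $y$.
\end{fact}

Our aim is to prove the next lemma.

\begin{lemma}\label{lem:long}
Let $1/n\ll c$, and let $G$ be a nearly balanced $c$-bridged graph or digraph on $n$ vertices with $k=k(G)\ge1$. Then every length sequence $a_1,\dots,a_k$ for $G$ in which all terms are at least $3$ is realisable.
\end{lemma}

\subsection{The connecting lemma}

A \emph{request} is a triple $(x,y,\ell)$, where $x,y$ are vertices and $\ell$ is an integer with $3\le\ell\le n^{1/2}$. It is \emph{met} by a path of length $\ell$ from $x$ to $y$ if $x\ne y$, and by a cycle of length $\ell$ through $x$ if $x=y$. In both cases we call $x,y$ the \emph{ends} and the other vertices \emph{interior}.

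\begin{lemma}\label{lem:connect}
Let $1/n\ll c$ and let $G$ be a $c$-bridged graph or digraph on $n$ vertices. Consider a list of requests whose lengths sum to at most $n^{1.95}$, and in which every vertex occurs as an end at most $n^{0.95}$ times, counted with multiplicity. Then the requests can be met by edge-disjoint paths and cycles whose union has maximum degree at most $n^{0.99}$.
\end{lemma}

\begin{proof}
We meet the requests one at a time. At any stage, let $F$ be the union of the paths and cycles found so far, and let $U$ be the set of vertices that are interior to at least $n^{0.98}$ of them. We never use a vertex of $U$ as an interior vertex again. Hence, throughout the process,
\[|U|\le n^{0.97}\qquad\text{and}\qquad\Delta(F)\le2\lceil n^{0.98}\rceil+n^{0.95}\le n^{0.99}.\]

Let $(x,y,\ell)$ be the next request. Starting at $x$, take $\ell-3$ steps, each along an edge outside $F$ to a new vertex outside $U\cup\{x,y\}$. This is possible because only $o(n)$ of the at least $cn$ outneighbours are excluded at each step. Let $x'$ be the vertex reached. Of the at least $cn^2$ bridges from $x'$ to $y$, at most $3n\Delta(F)$ use an edge of $F$, and at most $2n(|U|+\ell)$ use a vertex of $U$ or of the path so far. Both numbers are $o(n^2)$, so some bridge completes the required path or cycle.
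\end{proof}

\subsection{The reservoir}

For the rest of this section, let $G$ and $a_1,\dots,a_k$ be as in Lemma~\ref{lem:long}. Assume that $a_1\le\dots\le a_k$. Label the terminals $u_1,v_1,\dots,u_k,v_k$, with $u_i\in V^+$ and $v_i\in V^-$ if $G$ is a digraph.

Let $b$ be the largest index with $a_b+\dots+a_k\ge n^{1.9}$. Then $a_1+\dots+a_b\ge e(G)-n^{1.9}\ge cn^2/4$. Since $b\le n/2$, it follows that
\begin{equation}\label{eq:b}
a_b\ge cn/2\qquad\text{and}\qquad k-b\le n^{1.9}/a_b=O(n^{0.9}).
\end{equation}
Let $s\le b$ be the smallest index with $a_s>n^{1/2}$, and put
\[h=\lceil n^{0.9}\rceil,\qquad D=\lceil n^{0.8}\rceil,\qquad f=\lceil2n^{0.4}\rceil.\]

Fix a set $Z$ of $h$ vertices, called \emph{hubs}. For each $i\ge s$ choose a hub $z_i$, so that no hub is chosen more than $\lceil n/h\rceil$ times. For each vertex $x$ choose a set $Z_x$ of $D$ hubs, so that no hub lies in more than $\lceil nD/h\rceil$ of these sets. Both choices can be made by running through $Z$ cyclically. We now find the following pairwise edge-disjoint trails.

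\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For each $i<s$, a path $P_i$ of length $a_i$ from $u_i$ to $v_i$.
\item\label{R2} For each $i\ge s$, a trail $S_i$ made of a path of length $3$ from $u_i$ to $z_i$ and a path of length $3$ from $z_i$ to $v_i$.
\item\label{R3} For each $i\ge b$, a closed trail $H_i$ of length $3h$ through all the hubs, made of $h$ paths of length $3$.
\item\label{R4} For each $i\ge s$, a set of $f$ cycles of length $6$ and $f$ cycles of length $7$ through $z_i$. These are the \emph{$i$-fillers}.
\item\label{R5} For each vertex $x$ and each $z\in Z_x$, a closed trail $L(x,z)$ made of a path of length $3$ from $x$ to $z$ and a path of length $3$ from $z$ to $x$.
\item\label{R6} For each ordered pair $(z,z')\in Z^2$, a closed trail $L'(z,z')$ made of a path of length $3$ from $z$ to $z'$ and a path of length $3$ from $z'$ to $z$.
\end{enumerate}

Here a path whose two ends coincide is understood to be a cycle. By \eqref{eq:b}, the corresponding requests have total length $O(n^{1.8})$, and each vertex occurs as an end $O(n^{0.9})$ times. So Lemma~\ref{lem:connect} provides all these trails, and their union $F$ satisfies $\Delta(F)\le n^{0.99}$. The closed trails in \ref{R4}--\ref{R6} form the \emph{reservoir}. Each member of the reservoir has length $6$ or $7$ and contains a hub.

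Deleting the edges of $F$ leaves a nearly balanced graph or digraph without terminals, which is connected by Fact~\ref{fact:robust}. It therefore has an Euler tour $W=x_0x_1\dots x_m$, where $x_m=x_0$ and
\begin{equation}\label{eq:m}
m=e(G)-O(n^{1.8}).
\end{equation}
We write $W[j,j']$ for the segment $x_j\dots x_{j'}$.

The trails $S_i$ will be attached to $W$ by the following operation. To \emph{open $S_i$ at a vertex $x$}, choose $z\in Z_x$ such that neither $L(x,z)$ nor $L'(z_i,z)$ has been used before. The six paths that make up $S_i$, $L'(z_i,z)$ and $L(x,z)$ can be regrouped into two trails of length $9$:
\[I_i,\text{ from $u_i$ through $z_i$ and $z$ to $x$},\qquad O_i,\text{ from $x$ through $z$ and $z_i$ to $v_i$}.\]
Each $S_i$ will be opened at most once. We call $x$ \emph{spent} once at least $D/2$ trails have been opened at it.

\begin{fact}\label{fact:open}
At any stage, an unopened $S_i$ can be opened at any vertex that is not spent. Moreover, every segment of $W$ of length $f$ contains a vertex that is not spent.
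\end{fact}

\begin{proof}
If $x$ is not spent, then fewer than $D/2$ of the trails $L(x,z)$ have been used. At most $\lceil n/h\rceil<D/2$ of the trails $L'(z_i,z)$ have been used. So some $z\in Z_x$ is available. For the second statement, there are at most $k/(D/2)\le n^{0.2}$ spent vertices, and they span at most $n^{0.4}<f$ edges.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
The trails $P_i$ with $i<s$ are given by \ref{R1}, so it remains to construct $P_s,\dots,P_k$. Put $a_i'=a_i$ for $s\le i<b$ and $a_i'=a_i-3h$ for $i\ge b$. By \eqref{eq:b}, we have $a_i'>n^{1/2}$ in both cases.

\paragraph{Step 1: Cutting the tour.} Set $t_s=0$ and open $S_s$ at $x_0$. Suppose that $P_s,\dots,P_{i-1}$ have been constructed, that they use precisely the part $W[0,t_i]$ of the tour, and that $S_i$ has been opened at $x_{t_i}$. We stop if
\begin{equation}\label{eq:stop}
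i=k\qquad\text{or}\qquad m-t_i\le a_i'-118.
\end{equation}
Otherwise, the interval $[t_i+a_i'-118-f,\ t_i+a_i'-118]$ is contained in $[t_i,m]$. By Fact~\ref{fact:open}, we can choose $t_{i+1}$ in this interval and open $S_{i+1}$ at $x_{t_{i+1}}$. The concatenation
\[I_i\;W[t_i,t_{i+1}]\;O_{i+1}\]
is a trail through $z_i$ of length $a_i'-d$, where $100\le d\le100+f$. Write $d=6\alpha+7\beta$ with integers $0\le\alpha,\beta\le f$, and insert $\alpha$ of the $i$-fillers of length $6$ and $\beta$ of those of length $7$. If $i\ge b$, insert $H_i$ as well. The result is a trail $P_i$ of length $a_i$, and we continue with $i+1$.

Let $r$ be the index at which we stop. We claim that $r\ge b$. If not, then $r<k$, so the second alternative in \eqref{eq:stop} holds for $i=r$. Hence
\[m\le a_s+\dots+a_r\le e(G)-n^{1.9},\]
contrary to \eqref{eq:m}.

Let $Q_r$ be obtained by inserting $H_r$ into $I_r\,W[t_r,m]\,O_s$. For $i>r$, let $Q_i$ be obtained by inserting $H_i$ into $S_i$. Each of $Q_r,\dots,Q_k$ contains every hub. The trails $P_1,\dots,P_{r-1},Q_r,\dots,Q_k$ are edge-disjoint, and they cover $W$, everything in \ref{R1}--\ref{R3}, and both $I_i$ and $O_i$ for every opened $S_i$. Consequently, the uncovered edges are precisely those of the unused members of the reservoir.

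\paragraph{Step 2: Absorbing the reservoir.} Any unused member of the reservoir can be inserted into any $Q_i$. If $r=k$, we insert all of them into $Q_k$. The resulting trail has length $a_k$, because all other trails have the correct lengths and every edge is covered.

Suppose that $r<k$, and let $d_i=a_i-e(Q_i)$ for $i\ge r$. Then $d_r\ge100$ by \eqref{eq:stop}, and $d_i=a_i'-6\ge100$ for $i>r$. For each $i\ge r$ choose $0\le\alpha_i\le6$ and $0\le\beta_i\le5$ such that $6\alpha_i+7\beta_i\equiv d_i\pmod{42}$. None of the $i$-fillers has been used, so we may insert $\alpha_i$ of length $6$ and $\beta_i$ of length $7$ into $Q_i$. As $6\alpha_i+7\beta_i\le71$, each $Q_i$ now falls short of length $a_i$ by a nonnegative multiple of $42$.

Let $N_6$ and $N_7$ be the numbers of members of the reservoir of lengths $6$ and $7$ that are still unused. Since $\sum_ia_i=e(G)$, the shortfalls add up to $6N_6+7N_7$. This number is therefore divisible by $42$, which forces $7\mid N_6$ and $6\mid N_7$. So the unused members can be split into bundles of total length $42$. Inserting the appropriate number of bundles into each $Q_i$ completes the decomposition.
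\end{proof}

\section{The undirected case}\label{sec:undirected}

In a graph of large minimum degree, the trails of length two can be chosen greedily.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Necessity is Lemma~\ref{lem:reduce}(i). For sufficiency, if $k=0$ we cut an Euler tour. Otherwise, by Lemma~\ref{lem:reduce}(ii), we may assume that the sequence has exactly $k$ terms, of which $j_1\le\nu(G)$ equal $1$ and $j_2$ equal $2$. Since $e(G)>2k$, we have $j_1+j_2<k$.

Any two vertices have at least $2\eps n$ common neighbours. Given $x$ and $y$, we can therefore choose a bridge $(w,w')$ by picking $w$ in at least $n/2$ ways and then $w'$ in at least $\eps n$ ways. So $G$ is $(\eps/2)$-bridged.

Take a matching of $j_1$ terminal edges, and $j_2$ disjoint pairs of terminals outside it. Join these pairs in turn by paths of length two, avoiding all edges used so far and all vertices that have already been a midpoint at least $\sqrt n$ times. The used edges always form a graph of maximum degree $O(\sqrt n)$, so only $O(\sqrt n)$ common neighbours are excluded at each step.

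After deleting these $j_1+j_2$ trails, we are left with a graph having $2(k-j_1-j_2)$ terminals, which is $(\eps/4)$-bridged by Fact~\ref{fact:robust}. Lemma~\ref{lem:long} decomposes it into trails of the remaining lengths.
\end{proof}

\section{The oriented case}\label{sec:oriented}

Throughout this section, $T$ is a near-regular tournament on $n=2k$ vertices and $\nu=\nu(T)$. Two vertices of $T$ need not be joined by any path of length two, so the short trails require more care than in Section~\ref{sec:undirected}.

\subsection{The structure of near-regular tournaments}

\begin{lemma}\label{lem:bridged}
If $n$ is sufficiently large, then $T$ is $(1/60)$-bridged.
\end{lemma}

\begin{proof}
Given $x$ and $y$, let $A=N^+(x)\sm\{y\}$, $B=N^-(y)\sm\{x\}$ and $s=|A\cap B|$. The bridges from $x$ to $y$ are the edges from $A$ to $B$, and there are at least $\binom s2$ of these. This suffices if $s\ge n/5$.

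Suppose that $s<n/5$. Since $k-2\le|A|,|B|\le k$, at most $s+4$ vertices lie outside $A\cup B$. Hence the number of edges from $A$ to $B$ is at least
\[|A|(k-1)-\binom{|A|}2-|A|(s+4)\ge|A|\Big(\frac n4-s-5\Big)\ge\frac{n^2}{60}.\qedhere\]
\end{proof}

Next we bound $\nu$ from below. An equivalent count appears in \cite[Lemma 3.2]{CCL}.

\begin{fact}\label{fact:barrier}
Let $A\subseteq V^+$ and $B\subseteq V^-$ satisfy $|A|+|B|=k+d$ with $d\ge1$, and suppose that there is no edge from $A$ to $B$. Then $|A|,|B|\ge2d+1$. Consequently, either $\nu=k$ or $k-\nu\le(k-2)/3$. In particular, $\nu\ge n/3$.
\end{fact}

\begin{proof}
Both sets are nonempty. Some vertex of $A$ has at most $(|A|-1)/2$ outneighbours in $A$, and it has at most $k-d$ outside $A$. As its outdegree is $k$, we get $|A|\ge2d+1$. The same argument with indegrees applies to $B$. If $\nu<k$, then K\H{o}nig's theorem provides such sets with $d=k-\nu$, and so $k+d\ge4d+2$.
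\end{proof}

Let $\lambda(u,v)$ denote the number of paths of length two from $u$ to $v$.

\begin{lemma}\label{lem:twopaths}
Let $u\in V^+$ and $v\in V^-$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\lambda(u,v)\ge\lambda(v,u)$. If $vu\in E(T)$, then $\lambda(u,v)\ge2$.
\item Every nonempty $Y\subseteq V^-$ contains a vertex $y$ with $\lambda(u,y)\ge(|Y|-2)/4$. Every nonempty $X\subseteq V^+$ contains a vertex $x$ with $\lambda(x,v)\ge(|X|-2)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices other than $u$ and $v$ contribute $\lambda(u,v)-\lambda(v,u)$ to the difference $d^+(u)-d^+(v)=1$. So $\lambda(u,v)-\lambda(v,u)$ equals $0$ if $uv\in E(T)$ and equals $2$ otherwise. This proves (i).

For (ii), let $Y'$ be the larger of $Y\cap N^+(u)$ and $Y\cap N^-(u)$. If $Y'\subseteq N^+(u)$, take $y\in Y'$ with at least $(|Y'|-1)/2$ inneighbours in $Y'$. Each of them is the midpoint of a path from $u$ to $y$. If $Y'\subseteq N^-(u)$, take $y\in Y'$ with at least $(|Y'|-1)/2$ outneighbours in $Y'$. Then $\lambda(u,y)\ge\lambda(y,u)\ge(|Y'|-1)/2$ by (i). The statement about $X$ follows by reversing all edges, which interchanges $V^+$ and $V^-$.
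\end{proof}

\subsection{Trails of lengths one and two}

\begin{lemma}\label{lem:short}
Let $n$ be sufficiently large, and let $j_1,j_2\ge0$ satisfy $j_1\le\nu$ and $j_1+j_2\le k-1$. Then $T$ contains $j_1$ paths of length one and $j_2$ paths of length two, all from $V^+$ to $V^-$, such that the paths are edge-disjoint, their ends are all distinct, and their union has maximum degree $O(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $M$ be a matching of $\nu$ terminal edges, and let $X\subseteq V^+$ and $Y\subseteq V^-$ be the sets of vertices that it misses. By the maximality of $M$, there is no edge from $X$ to $Y$.

We first pair up $X$ with $Y$ by paths of length two. Suppose that $g\ge1$ vertices of each set are still unpaired. By Lemma~\ref{lem:twopaths}, there are unpaired $x\in X$ and $y\in Y$ with $\lambda(x,y)\ge\max\{2,(g-2)/4\}$. Join them through a midpoint which, among the possible choices, has served as a midpoint least often so far.

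No such midpoint lies in $X\cup Y$, since there is no edge from $X$ to $Y$. Thus every edge used has exactly one end in $X\cup Y$, and that end identifies its path. It follows that these $k-\nu$ paths are edge-disjoint from each other and from $M$. While $g\ge\sqrt n$, the chosen midpoint has been used at most $4k/(g-2)=O(\sqrt n)$ times before, and there are at most $\sqrt n$ further steps. So the union of the paths has maximum degree $O(\sqrt n)$.

Next, form an auxiliary digraph whose vertices are the edges of $M$. For distinct $uv,u'v'\in M$, put an edge from $uv$ to $u'v'$ if $\lambda(u,v')>n/50$. By Lemma~\ref{lem:twopaths}(ii) and Fact~\ref{fact:barrier}, all its indegrees and outdegrees are at least
\[\nu-1-(4n/50+2)\ge\nu/2.\]
Ghouila-Houri's theorem~\cite{GH} states that a digraph on $\nu$ vertices with this property has a Hamilton cycle. We may therefore list the edges of $M$ as $u_1v_1,\dots,u_\nu v_\nu$ so that $\lambda(u_i,v_{i+1})>n/50$ for every $i<\nu$.

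Take the last $j_1$ edges of this list as the paths of length one. For $1\le i<\nu-j_1$ in turn, join $u_i$ to $v_{i+1}$ by a path of length two, avoiding all edges used so far and all vertices that have already been a midpoint at least $\sqrt n$ times. The maximum degree of the used edges remains $O(\sqrt n)$, so only $O(\sqrt n)$ of the more than $n/50$ possible midpoints are excluded at each step.

In total we have found at least $(k-\nu)+(\nu-j_1-1)\ge j_2$ paths of length two, and all ends are distinct. We keep $j_2$ of these paths.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:reduce}(i). For sufficiency, by Lemma~\ref{lem:reduce}(ii) we may assume that the sequence has exactly $k$ terms, of which $j_1\le\nu$ equal $1$ and $j_2$ equal $2$. Since $e(T)>2k$, we have $j_1+j_2\le k-1$. Delete the edges of the paths given by Lemma~\ref{lem:short}. The remaining digraph $G$ is nearly balanced with $k(G)=k-j_1-j_2\ge1$, and it is $(1/100)$-bridged by Lemma~\ref{lem:bridged} and Fact~\ref{fact:robust}. By Lemma~\ref{lem:long}, it decomposes into trails of the remaining lengths.

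It remains to deduce the last statement. If $\nu\le k-2$, then the sequence with $q=k-1$ and $p=1$ violates \eqref{eq:cond}. Conversely, suppose that $\nu\ge k-1$ and $p+q\ge k$. If $q\le\nu$, then the left side of \eqref{eq:cond} is $2(p+q)\ge2k$. If $q>\nu$ and $p\ge1$, it is at least $2+k+(k-1)$. Finally, if $p=0$, it is at least $q=e(T)$. So \eqref{eq:cond} holds in every case.
\end{proof}

\section{Counting the exceptions}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. Automorphisms cannot be ignored here, because a typical exception turns out to have exactly five of them.

\subsection{Tournaments with given scores}

We use the following special case of a theorem of McKay and Wang~\cite{MW}, which extends McKay's enumeration of regular tournaments~\cite{McKay}. Put
\[\Phi(N)=\Big(\frac Ne\Big)^{1/2}\Big(\frac{2^{N+1}}{\pi N}\Big)^{(N-1)/2}.\]

\begin{theorem}[\cite{MW}]\label{thm:MW}
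Let $\delta_1,\dots,\delta_N$ be integers of absolute value $O(1)$ with sum zero, each congruent to $N-1$ modulo $2$. As $N\to\infty$, the number of tournaments on $\{1,\dots,N\}$ with $d^+(j)-d^-(j)=\delta_j$ for every $j$ is
\[(1+o(1))\,\Phi(N)\exp\Big(-\frac1{2N}\sum_j\delta_j^2\Big).\]
\end{theorem}

Note that
\begin{equation}\label{eq:ratio}
\frac{\Phi(N+1)}{\Phi(N)}\sim2^N\Big(\frac2{\pi eN}\Big)^{1/2}.
\end{equation}

Fix disjoint sets $V^+$ and $V^-$ of size $k=n/2$, and let $V$ be their union. Let $\Omega$ be the set of tournaments on $V$ with outdegrees $k$ on $V^+$ and $k-1$ on $V^-$. By Theorem~\ref{thm:MW}, $|\Omega|\sim e^{-1/2}\Phi(n)$. We use $\P$ and $\E$ for the uniform distribution on $\Omega$, and $\P_0$ for the uniform distribution on all tournaments on $V$.

\begin{lemma}\label{lem:transfer}
Let $n$ be sufficiently large and let $S\subseteq V$. If an event $\mathcal E$ depends only on the edges incident with $S$, then $\P(\mathcal E)\le n^{|S|}\,\P_0(\mathcal E)$.
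\end{lemma}

\begin{proof}
Let $M(N)$ be the largest number of labelled $N$-vertex tournaments that share a sequence of outdegrees, with $M(0)=1$. We first recall why this maximum is attained when the outdegrees differ by at most one.

Fix vertices $u$ and $v$, all edges avoiding them, and the number of outneighbours that each other vertex has in $\{u,v\}$. What remains to be chosen is the direction of some number $m$ of routes between $u$ and $v$, namely the edge joining them and the paths of length two through the vertices with exactly one outneighbour in $\{u,v\}$. These choices affect no other outdegree. There are $\binom mj$ ways to direct $j$ routes from $u$ to $v$, and then $d^+(u)-d^+(v)=2j-m$. If this difference is at least $2$, then $\binom m{j-1}\ge\binom mj$. Hence moving the two outdegrees one step towards each other does not decrease the number of tournaments.

It follows that $M(n)=|\Omega|$, and that $M(N)=\Theta(\Phi(N))$ by Theorem~\ref{thm:MW}. Put $\mu(N)=M(N)2^{-\binom N2}$. By \eqref{eq:ratio}, there is an absolute constant $C$ with $\mu(N-1)\le C\sqrt N\,\mu(N)$ for all $N\ge1$.

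Now let $s=|S|$. For a member of $\Omega$, the edges incident with $S$ determine the outdegrees of the subtournament on $V\sm S$. Therefore
\[\P(\mathcal E)\le\P_0(\mathcal E)\,2^{\binom n2-\binom{n-s}2}\,\frac{M(n-s)}{M(n)}=\P_0(\mathcal E)\,\frac{\mu(n-s)}{\mu(n)}\le(C\sqrt n)^s\,\P_0(\mathcal E)\le n^s\,\P_0(\mathcal E).\qedhere\]
\end{proof}

We call a quantity \emph{negligible} if its absolute value is at most $n^{O(1)}2^{-6n}$.

\begin{lemma}\label{lem:aut}
We have $\E|\Aut(T)|=1+o(1)$. Moreover, the expected number of automorphisms of $T$ that move at least $18$ vertices is negligible.
\end{lemma}

\begin{proof}
Every automorphism of a tournament has odd order, since an involution would reverse an edge. Let $g$ be a permutation of $V$ of odd order that moves exactly $s\ge1$ vertices. At least $s(n-1)/2$ pairs of vertices contain a moved vertex, and each such pair lies in an orbit of $g$ of size at least $3$. If $g$ is an automorphism, then one edge determines all edges in its orbit. Hence $\P_0(g\in\Aut(T))\le2^{-s(n-1)/3}$.

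This event depends only on the edges incident with the moved vertices, and there are at most $n^s$ choices of $g$. By Lemma~\ref{lem:transfer}, the expected number of automorphisms moving exactly $s$ vertices is at most $(n^22^{-(n-1)/3})^s$. Summing over $s\ge1$ and over $s\ge18$ gives the two statements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

A \emph{barrier} in $T\in\Omega$ is a pair $(A,B)$ with $A\subseteq V^+$, $B\subseteq V^-$ and $|A|+|B|=k+2$, such that there is no edge from $A$ to $B$. Its \emph{core} is the smaller of $A$ and $B$ (say $A$ in case of a tie). By Fact~\ref{fact:barrier}, every core has at least five vertices. By Theorem~\ref{thm:main} and K\H{o}nig's theorem, for large $n$ a member of $\Omega$ fails to be universally decomposable exactly when it has a barrier.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\mathcal B$ be the event that $T$ has a barrier. The isomorphism class of $T$ contains exactly $(k!)^2/|\Aut(T)|$ members of $\Omega$. So, by Lemma~\ref{lem:aut},
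\begin{equation}\label{eq:rho}
1-\rho(n)=\frac{\E\big[|\Aut(T)|\mathbf1_{\mathcal B}\big]}{\E|\Aut(T)|}\sim\E\big[|\Aut(T)|\mathbf1_{\mathcal B}\big].
\end{equation}
Call $T\in\mathcal B$ \emph{typical} if it has a unique barrier, the core of this barrier has five vertices, and every automorphism of $T$ fixes all vertices outside the core.

\begin{claim}\label{clm:typical}
The probability that $T$ has a barrier but is not typical is negligible.
\end{claim}

\begin{proof}[Proof of claim]
There are at most $n^{2a}$ candidates $(A,B)$ for a barrier with a core of size $a$. We describe the estimates when the core is $A$; those for $B$ follow by reversing all edges.

Since $|B|\ge n/4$, the $\P_0$-probability that there is no edge from $A$ to $B$ is at most $2^{-an/4}$. By Lemma~\ref{lem:transfer}, the probability that some core has at least $24$ vertices is at most $\sum_{a\ge24}(n^32^{-n/4})^a$, which is negligible.

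Now let $5\le a\le23$, and put $R=V\sm(A\cup B)$, so that $|R|=k-2$. If $(A,B)$ is a barrier, then exactly $ak-\binom a2$ edges go from $A$ to $R$. Hence the number of edges from $R$ to $A$ is
\begin{equation}\label{eq:back}
a(k-2)-ak+\binom a2=\frac{a(a-5)}2.
\end{equation}
This is bounded, so there are only $n^{O(1)}$ possible orientations of the edges incident with $A$. On the other hand, for a set $S$ of bounded size, Lemma~\ref{lem:transfer} shows that any one orientation of the edges incident with $S$ has probability at most $n^{O(1)}2^{-|S|n}$. So the probability that some core has between $6$ and $23$ vertices is negligible. The same holds for the probability that there are two distinct cores of size five, since their union has at least six vertices.

If $a=5$, then \eqref{eq:back} shows that $B$ is the set of inneighbours of $A$ outside $A$. Thus a core of size five determines its barrier. It remains to consider tournaments with a unique barrier, whose core $A$ has size five, and with an automorphism $g$ moving some vertex $x\notin A$. By Lemma~\ref{lem:aut}, we may assume that $g$ moves fewer than $18$ vertices. As the barrier is unique, $g(A)=A$, and so $S=A\cup\{x,g(x)\}$ has seven vertices. Each vertex fixed by $g$ is joined to $x$ and to $g(x)$ in the same direction. Hence there are at most $n^{O(1)}2^n$ possibilities for $S$ and the edges incident with it, each having probability at most $n^{O(1)}2^{-7n}$. The total is again negligible.
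\end{proof}

Consider a barrier $(A,B)$ with $|A|=5$. By \eqref{eq:back}, every vertex of $A$ dominates all $k-2$ vertices of $R$ and is dominated by all of $B$. So $T[A]$ is regular. There are $24$ regular tournaments on five labelled vertices, each with exactly five automorphisms. Each automorphism of $T[A]$ extends to one of $T$ by fixing all other vertices. Thus $|\Aut(T)|=5$ whenever $T$ is typical.

Let $X$ be the number of barriers whose core has size five. The random variables $|\Aut(T)|\mathbf1_{\mathcal B}$ and $5X$ agree outside the event in Claim~\ref{clm:typical}. Both $X$ and the number of permutations moving fewer than $18$ vertices are at most $n^{O(1)}$. Hence Claim~\ref{clm:typical} and Lemma~\ref{lem:aut} show that
\begin{equation}\label{eq:5X}
\E\big[|\Aut(T)|\mathbf1_{\mathcal B}\big]-5\,\E X\quad\text{is negligible.}
\end{equation}

Finally, we compute $\E X$. There are $\binom k5\binom k3$ choices of $(A,B)$ with $|A|=5$, and $24$ choices of $T[A]$. These determine all edges incident with $A$. The resulting tournament lies in $\Omega$ if and only if, in $T-A$, the difference $d^+-d^-$ equals
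\[6\text{ on }V^+\sm A,\qquad4\text{ on }V^-\sm B,\qquad-6\text{ on }B.\]
These sets have sizes $k-5$, $3$ and $k-3$. By Theorem~\ref{thm:MW}, there are $(1+o(1))e^{-18}\Phi(n-5)$ choices of $T-A$. Barriers with $|B|=5$ contribute equally. Using \eqref{eq:ratio} five times, we obtain
\begin{align*}
5\,\E X&\sim5\cdot2\cdot24\binom k5\binom k3\frac{e^{-18}\,\Phi(n-5)}{e^{-1/2}\,\Phi(n)}\\
&\sim\frac{k^8}3\,e^{-35/2}\,2^{15-5n}\Big(\frac{\pi en}2\Big)^{5/2}=\frac{4(2\pi)^{5/2}}{3e^{15}}\cdot\frac{n^{21/2}}{32^n}.
\end{align*}
Together with \eqref{eq:rho} and \eqref{eq:5X}, this proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} can also be read as a statement about Euler tours. Let $z$ be a vertex of a regular tournament $R$ on $2k+1$ vertices. Then $R-z$ is near-regular, with $V^+=N^+(z)$ and $V^-=N^-(z)$. Deleting $z$ from an Euler tour of $R$ leaves a decomposition of $R-z$ into $k$ trails, and every such decomposition, in any order, arises in this way. Moreover, $\nu(R-z)$ is the largest number of cyclic triangles through $z$ that pairwise share no other vertex, a parameter recently studied in \cite{CCL}. We obtain the following.

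\begin{cor}
Let $k$ be sufficiently large, let $R$ and $z$ be as above, and let $g_1,\dots,g_k\ge3$ be integers with sum $e(R)$. Then $R$ has an Euler tour in which the gaps between successive visits to $z$ are $g_1,\dots,g_k$ if and only if at most $\nu(R-z)$ of the $g_i$ equal $3$.
\end{cor}

Our proof needs $n$ to be very large. In particular, it does not decide whether all near-regular tournaments of orders $12$ and $14$ are universally decomposable \cite[Problem 5.1]{BDRST}. We expect that the restriction on $n$ is unnecessary.

\begin{conj}
Theorem~\ref{thm:main} holds for every even $n$.
\end{conj}

By Fact~\ref{fact:barrier}, we have $\nu(T)\ge n/2-1$ whenever $n\le14$. So the conjecture agrees with the computations in \cite{BDRST}, and it would show that their example of order $16$ is the smallest possible.

It is also natural to ask for paths in place of trails.

\begin{question}
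Let $T$ be a near-regular tournament of large even order $n$, and consider a length sequence that satisfies \eqref{eq:cond} and has no term greater than $n-1$. Does $T$ decompose into directed paths of these lengths?
\end{question}

If there are exactly $n/2$ terms, then all of them equal $n-1$. This case is equivalent to Kelly's conjecture for order $n+1$, which K\"uhn and Osthus~\cite{KO} proved for large $n$.

\end{document}
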